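\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{informal}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),leftmargin=2.2em}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
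\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\title[Superdiffusive reflected Brownian motion in convex domains]{Limit theorems for superdiffusive reflected Brownian motion in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Brownian motion in an arbitrary smooth convex domain with one unbounded direction, reflected obliquely towards infinity. No symmetry or regular growth is assumed. We find the rate of escape in every such domain, and prove that a law of large numbers holds if and only if the volume and the surface of the cross-section are distributed alike on the diffusive scale. When the process has time to mix across the section, we prove a central limit theorem with geometric centring and variance. For flat elliptic sections we obtain the full phase diagram. It contains superdiffusive Gaussian fluctuations, a non-Gaussian phase, and a critical line on which the law of large numbers is replaced by an explicit random self-similar limit.
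\end{abstract}

\maketitle

\section{Introduction}

This paper describes the large-time behaviour of obliquely reflected Brownian motion in a convex domain of $\R^{1+d}$ with a single unbounded direction. Every reflection pushes the process in that direction, and it escapes faster than diffusively. In expanding domains of revolution the escape is deterministic to first order~\cite{MMW} and, for power-law profiles, has Gaussian fluctuations of order $\sqrt t$~\cite{MSW}. We show that both conclusions depend on the shape of the cross-section, and we determine how.

Let $\cD\subset\R_+\times\R^d$ be the domain, $e_0=(1,0)$ its unbounded direction and $n$ its inward unit normal. We study the solution $Z=(X,Y)$ of
\begin{equation}\label{eq:SDER}
Z_t=z_0+W_t+\int_0^t\bigl(n(Z_u)+s(Z_u)e_0\bigr)\ud L_u,\qquad L_t=\int_0^t\one_{\{Z_u\in\partial\cD\}}\ud L_u .
\end{equation}
Here $W=(W^0,\dots,W^d)$ is a standard Brownian motion, $L$ is continuous and non-decreasing, and $s>0$ is the strength of the push. Write $D_x=\{y:(x,y)\in\cD\}$, let $B_l$ be the closed ball of radius $l$ about $0\in\R^d$, and let $\inr$ denote the inradius. The relevant transversal length $\ell(x)$ is defined by
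\begin{equation}\label{eq:ell}
\ell(x)^2=x\,\inr\bigl(D_x\cap B_{\ell(x)}\bigr).
\end{equation}

\begin{informal}[convex domains]
Under the assumptions of Subsection~\ref{sec:ass}, the time needed to reach level $x$ is of order $\ell(x)^2=o(x^2)$. The process $X$ obeys a law of large numbers if and only if, on the scale $\ell(x)$, the volume measure of $D_x$ is asymptotically proportional to the $s$-weighted surface measure of $\partial D_x$. If the diameter of $D_x$ is $o(\ell(x))$, a central limit theorem holds, with a variance given by a Neumann problem in $D_x$.
\end{informal}

Theorems~\ref{th:lln} and~\ref{th:clt} below are the precise statements.

\subsection*{New phase transitions in flat domains}
The criterion can fail for very simple domains. In the convex set
\[
\{(x,y_1,y_2)\in\R_+\times\R^2:\ (1+x)y_1^2+y_2^2\le x\},
\]
with $s$ constant, $X_t/t$ converges in law to a \emph{non-constant} random variable. More generally, suppose that $D_x$ is an ellipse with semi-axes asymptotic to $x^{\beta_1}$ and $x^{\beta_2}$, where $0\le\beta_1<\beta_2<1$. Then $X_t$ is always of order $t^{1/(1+\beta_1)}$, but by Theorem~\ref{th:ell} its random part behaves as follows.
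\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
range of $\beta_2$&size of the fluctuations&limit law\\ \hline
$\beta_1<\beta_2<\frac{1+\beta_1}2$&$t^{1/2+(\beta_2-\beta_1)/(1+\beta_1)}$&Gaussian\\
$\beta_2=\frac{1+\beta_1}2$&$t^{1/(1+\beta_1)}$&no law of large numbers\\
$\frac{1+\beta_1}2<\beta_2\le\frac{3+\beta_1}4$&$t^{(2+\beta_1-2\beta_2)/(1+\beta_1)}$&non-Gaussian\\
$\frac{3+\beta_1}4<\beta_2<1$&$t^{1/2}$&Gaussian
\end{tabular}
\end{center}
Thus reflection alone can make the spread of a Brownian particle anomalous, and not only its mean displacement.

\subsection*{Literature and motivation}
Pinsky~\cite{Pinsky} classified recurrence for normal reflection in generalised parabolic domains, and asymptotically normal reflection is treated in~\cite{BMW}. Menshikov, Mijatovi\'c and Wade~\cite{MMW} proposed oblique reflection in such domains as a model of anomalous diffusion, and proved a strong law and an explosion criterion. Our starting point is the central limit theorem of Mijatovi\'c, Sauzedde and Wade~\cite{MSW}, for sections that are balls of radius about $x^\beta$, $-1/3<\beta<1$. Later work concerns moments and time changes in the same domains~\cite{MV}, and one-dimensional analogues with stable noise~\cite{MPS}.

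The proofs in~\cite{MMW,MSW,MV} use an explicit Lyapunov function, available because the sections are round and the push is asymptotically constant. In other respects they are more general than ours: they allow a dispersion matrix, a transversal tangential push and shrinking domains. Also, the law of large numbers in~\cite{MMW} holds almost surely, whereas ours holds in probability.

The first line of the table is a boundary-driven form of Taylor--Aris dispersion~\cite{Taylor,Aris}. For the variance of local time in a fixed bounded domain see~\cite{GW,Greb}, and for oblique problems in thin domains see~\cite{BBI}. Non-Gaussian superdiffusive limits produced by an interior drift appear in~\cite{BCMW}.

We adapt three classical tools: Tanaka's use of convexity~\cite{Tanaka}, Moser's parabolic iteration~\cite{Moser}, and the $H^{-1}$ bounds for additive functionals of Kipnis--Varadhan and Lyons--Zheng~\cite{KV,LZ}. The usefulness of a drift with positive divergence is familiar from~\cite{Fitz}, and the change of clock in Subsection~\ref{sec:crit} is Lamperti's~\cite{Lamperti}.

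\section{Main results}

\subsection{Assumptions}\label{sec:ass}
Let $b(x)$ and $r(x)$ be the diameter and the inradius of $D_x$. The starting point $z_0\in\cD$ is arbitrary, and the following hypotheses are in force throughout.
\begin{description}
\item[(D)] The set $\cD\subset\R_+\times\R^d$ is closed and convex, with non-empty interior and $C^\infty$ boundary. It contains $\R_+\times\{0\}$, and $b(x)=o(x)$ as $x\to\infty$.
\item[(V)] The function $s:\partial\cD\to\R$ is $C^\infty$ and lies between two positive constants. Its gradient along $\partial\cD$ satisfies $|\grad s\cdot e_0|=O(1/x)$.
\end{description}
Up to a rigid motion, (D) describes all smooth unbounded convex domains whose half-lines point in one direction only. Smoothness is purely qualitative: no bound is placed on curvatures, or on the variation of $s$ around a section. By~\cite{DI} and localisation, \eqref{eq:SDER} has a unique strong solution up to explosion. The proof of Lemma~\ref{le:apriori} shows that explosion does not occur.

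By convexity, $D_x\subseteq D_{kx}\subseteq kD_x$ for $k\ge1$. The map $l\mapsto l^2/\inr(D_x\cap B_l)$ increases continuously and strictly from $0$ to $\infty$, so~\eqref{eq:ell} has a unique positive solution. Put
\[
K_x=D_x\cap B_{\ell(x)},\qquad \rho(x)=\inr K_x,\qquad T(x)=\ell(x)^2=x\rho(x).
\]
The same inclusions give, for $k\ge1$,
\begin{equation}\label{eq:scale}
kT(x)\le T(kx)\le k^2T(x),\qquad K_x\subseteq K_{kx}\subseteq kK_x,\qquad \frac{\rho(x)}{\ell(x)}=\frac{\ell(x)}x\underset{x\to\infty}{\longrightarrow}0 .
\end{equation}

\subsection{Limit theorems}
Let $\sigma_x$ be the surface measure on $\partial D_x$ (counting measure if $d=1$). Let $\mu_{x,l}$ be the uniform probability on $D_x\cap B_l$, and $\nu_{x,l}$ the probability on $\partial D_x\cap B_l$ proportional to $s\ud\sigma_x$. We omit $l$ when $l=\infty$. With $x_1$ a large constant, define for $x\ge x_1$
\[
q(x)=\frac{2|K_x|}{\int_{B_{\ell(x)}}s\ud\sigma_x},\qquad \Theta(x)=\int_{x_1}^xq(x')\ud x' ,
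\]
and set $\Theta=0$ on $[0,x_1]$. Write $\dW$ for the $L^1$-Wasserstein distance.

\begin{theorem}\label{th:lln}
As $t\to\infty$, the laws of $T(X_t)/t$ are tight in $(0,\infty)$. Moreover, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a deterministic function $a$ such that $X_t/a(t)\to1$ in probability.
\item $\Theta(X_t)/t\to1$ in probability.
\item For every $A\ge1$, we have $\dW(\mu_{x,A\ell(x)},\nu_{x,A\ell(x)})=o(\ell(x))$ as $x\to\infty$.
\end{enumerate}
\end{theorem}

Condition (iii) is automatic if
\begin{equation}\label{eq:mix}
b(x)^2=o(x\,r(x)).
\end{equation}
This includes all planar domains and all domains of revolution satisfying (D). Under~\eqref{eq:mix} we may take $x_1$ so large that $K_x=D_x$ for $x\ge x_1$. Let $\varphi_x$ solve $\frac12\Delta\varphi_x=1$ in $D_x$, with outward normal derivative $q(x)s(x,\cdot)$ on $\partial D_x$, and set
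\[
\cE(x)=\int|\nabla\varphi_x|^2\ud\mu_x,\qquad V(x)=\int_{x_1}^x(q^2+\cE)\,q\ud x',\qquad S(x)=b(x)\sqrt{x\,r(x)} .
\]
Let $\tau_R=\inf\{t:X_t\ge R\}$ and $x_t=\Theta^{-1}(t)$ for large $t$. Convergence in law is denoted by $\Rightarrow$.

\begin{theorem}\label{th:clt}
Assume~\eqref{eq:mix}. Then $V=O(S^2)$, and
\[
\frac{\tau_R-\Theta(R)}{S(R)}\Rightarrow\cN(0,v)
\]
along every sequence $R\to\infty$ on which $V(R)/S(R)^2\to v$. If $\liminf_{x\to\infty}V(x)/S(x)^2>0$, then
\begin{equation}\label{eq:clt}
\frac{q(x_t)}{\sqrt{V(x_t)}}\,(X_t-x_t)\Rightarrow\cN(0,1)\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
By~\eqref{eq:weakN} below, $\cE(x)\ge4\dW(\mu_x,\nu_x)^2$. So the non-degeneracy condition holds whenever $b(x)=O(r(x)+\dW(\mu_x,\nu_x))$. In particular, \eqref{eq:clt} holds for all sections of bounded eccentricity. For balls of radius $x^\beta$ and constant $s$ we have $\varphi_x=|y|^2/d$ and
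\[
\frac{V(x_t)}{q(x_t)^2}\sim\frac{1+\beta}{1+3\beta}\Bigl(1+\frac{s^2d}{d+2}\Bigr)t,
\]
in agreement with~\cite{MSW}.
\end{remark}

The next theorem shows, among other things, that $o$ cannot be replaced by $O$ in~\eqref{eq:mix}.

\begin{theorem}\label{th:ell}
Let $d=2$ and let $s$ be constant. Suppose that, for large $x$,
\[
D_x=\{y:\ y_1^2/b_1(x)^2+y_2^2/b_2(x)^2\le1\},\qquad b_i(x)\sim x^{\beta_i},\qquad 0\le\beta_1<\beta_2<1 .
\]
\begin{enumerate}
\item If $2\beta_2<1+\beta_1$, then $x_t\sim(2s(1+\beta_1)t/\pi)^{1/(1+\beta_1)}$ and
\[
\frac{X_t-x_t}{x_t^{\beta_2+(1-\beta_1)/2}}\Rightarrow\cN\Bigl(0,\frac{(5\pi^2-49)s}{6\pi(1+\beta_1+2\beta_2)}\Bigr).
\]
\item If $2\beta_2=1+\beta_1$, then $(t^{-1/(1+\beta_1)}X_{ut})_{u\ge0}\Rightarrow\xi$ locally uniformly, where $\xi$ is the inverse of
\begin{equation}\label{eq:expfun}
x\mapsto\frac2s\int_{-\infty}^{\log x}e^{(1+\beta_1)a}\sqrt{1-\cU_a^2}\ud a .
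\end{equation}
Here $(\cU_a)_{a\in\R}$ is the stationary diffusion on $[-1,1]$, instantaneously reflected at $\pm1$, with generator $f\mapsto s^{-1}(\sqrt{1-y^2}\,f')'-\beta_2yf'$. The variable $\xi_1$ is not constant.
\item If $2\beta_2>1+\beta_1$, define $x_t^*$ by $\frac2s\int_{x_1}^{x_t^*}b_1=t$. Then
\[
X_t-x_t^*=\sqrt t\,N_t+\frac s4\,t^2(x_t^*)^{-\beta_1-2\beta_2}J_t,\qquad (N_t,J_t)\Rightarrow\Bigl(N,\int_0^1u^{-\frac{2\beta_2}{1+\beta_1}}\cW_u^2\ud u\Bigr),
\]
where $\cW$ is a standard Brownian motion and $N$ is an independent centred Gaussian variable with variance $\frac{1+\beta_1}{1+3\beta_1}(1+\frac{s^2}3)$.
\end{enumerate}
\end{theorem}

Such domains satisfying (D) exist whenever $2\beta_2\le1+\beta_1$ or $\beta_1\ge1/2$ (Appendix~\ref{app:ex}). Hence every phase occurs.

\subsection{A heuristic}
A particle in a thin region advances at a speed proportional to the ratio of surface to volume around it. Near level $x$ this speed is of order $1/\rho(x)$. Doubling $x$ therefore takes a time $T(x)$, during which $Y$ can travel a distance $\ell(x)$.

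Directions in which $D_x$ is much shorter than $\ell(x)$ are averaged out, and directions in which it is much longer are hardly explored. In a direction of length comparable to $\ell(x)$, the particle samples only a bounded number of positions while $x$ doubles. If the local speed depends on that position, the randomness survives at first order. Condition (iii) says that it does not.

\subsection{Outline of the proofs and organisation}
The main difficulty is that $D_x$ may have $d$ unrelated length scales and arbitrarily sharp edges, so all estimates must be uniform over convex bodies.

\smallskip\noindent\emph{Step 1.} Section~\ref{sec:apriori} obtains passage-time and tightness bounds from convexity alone.

\smallskip\noindent\emph{Step 2.} Section~\ref{sec:green} bounds the Green function and its gradient. The boundary condition makes $x$ behave as a time variable, and convexity gives the curvature terms a favourable sign.

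\smallskip\noindent\emph{Step 3.} Section~\ref{sec:lln} identifies the speed of every scaling limit as the ratio of limiting surface and volume measures, and shows that the limit explores the whole section. This proves Theorem~\ref{th:lln}.

\smallskip\noindent\emph{Step 4.} Section~\ref{sec:clt} proves Theorem~\ref{th:clt}. Step 2 lets us replace $\varphi_x$ by a function that is close to it only in energy, so no derivative of $\varphi_x$ in $x$ has to be estimated.

\smallskip\noindent\emph{Step 5.} Section~\ref{sec:ell} proves Theorem~\ref{th:ell}. The geometric lemmas are proved in Appendix~\ref{app}.

\section{A priori estimates}\label{sec:apriori}

From now on $R$ is large, and $\ell,\rho,T$ without an argument are evaluated at $R$. For $A\ge2$ let
\[
Q_A=\{(x,y)\in\cD:\ R/A\le x\le AR,\ |y|\le A\ell\}.
\]
Every section of $Q_A$ lies between $A^{-1}K_R$ and $AK_R$. Positive constants $c,C$ may depend on $\cD,s,A$ but not on $R$. How large $R$ must be may depend on $A$ and $z_0$.

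\subsection{Convex geometry}

\begin{lemma}\label{le:body}
Let $K\subset\R^d$ be a convex body with inradius $r$ and diameter at most $l$. Let $\mu,\nu$ be the uniform probabilities on $K,\partial K$, let $\|\cdot\|$ be the norm of $L^2(\mu)$, and let $\psi\in C^1(K)$. The following hold with $C=C(d)$.
\begin{enumerate}
\item $|K|/r\le|\partial K|\le d|K|/r$, and $K$ lies in a slab of width $2dr$.
\item We have
\begin{align}
r\int_{\partial K}|\psi|&\le\int_K(d|\psi|+l|\nabla\psi|),\label{eq:trace}\\
\int_K\psi^2&\le Cr\int_{\partial K}\psi^2+Cr^2\int_K|\nabla\psi|^2,\label{eq:fried}\\
\int|\psi|^{2+4/d}\ud\mu&\le C\|\psi\|^{4/d}\bigl(\|\psi\|^2+l^2\|\nabla\psi\|^2\bigr).\label{eq:sob}
\end{align}
\item For $\delta\in(0,1]$ put $\psi^\delta(y)=\int\psi((1-\delta)y+\delta y')\,\mu(\mathrm dy')$. Then
\[
|\nabla\psi^\delta|\le\delta^{-d/2}\|\nabla\psi\|,\quad\ \|\nabla\psi^\delta\|^2\le(1+C\delta)\|\nabla\psi\|^2,\quad\ \int|\psi-\psi^\delta|\ud(\mu+\nu)\le C\sqrt\delta\,l\|\nabla\psi\| .
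\]
\end{enumerate}
\end{lemma}

For $\delta=1$, the function $\psi^\delta$ is the mean of $\psi$.

\begin{lemma}\label{le:sections}
Let $x$ be large, $k\in[1,2]$, $l>0$ and $K=D_x\cap B_l$. Then $|\partial K\cap\partial B_l|\le d\,l^{-1}\inr(K)|\partial K|$. If $f:\R^d\to\R$ is $l^{-1}$-Lipschitz and vanishes outside $B_l$, then
\[
\Bigl|\int_{D_{kx}}f-\int_{D_x}f\Bigr|\le C(k-1)|K|,\qquad
\Bigl|\int sf\ud\sigma_{kx}-\int sf\ud\sigma_x\Bigr|\le C(k-1)|\partial K|+C|\partial K\cap\partial B_l| .
\]
\end{lemma}

By~\eqref{eq:scale}, the spherical part of $\partial K$ is negligible when $l\asymp\ell(x)$. In particular $q(x)\asymp\rho(x)$.

Write $n=(n_0,n')$, and let $e_0^\top=e_0-n_0n$ be the tangential part of $e_0$. The reflection term in~\eqref{eq:SDER} equals $\int(n+\gamma)\ud\Lambda$, where
\[
\gamma=\frac{s}{1+sn_0}\,e_0^\top,\qquad \mathrm d\Lambda=(1+sn_0)\ud L .
\]

\begin{lemma}\label{le:div}
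On $\partial\cD$, for large $x$, we have $0\le n_0\le|n'||y|/x$ and $\dv_{\partial\cD}\gamma\ge-C/x$.
\end{lemma}

Thus $|n'|\to1$ uniformly as $x\to\infty$. The surface measure of $\partial\cD$ is $\mathrm d\sigma=|n'|^{-1}\ud\sigma_x\ud x$.

\subsection{Moments and passage times}
Let $H_t=\int_0^ts(Z_u)\ud L_u$ and $\tilde Z=Z-He_0$. Since $\cD+\R_+e_0=\cD$, we have $n_0\ge0$ everywhere. Hence $X\ge X_0+W^0+H$, and optional stopping gives
\begin{equation}\label{eq:H}
\E_zH_{\tau_a}\le a\qquad(z\in\cD,\ a>0).
\end{equation}

\begin{lemma}\label{le:apriori}
For all $z=(x,y)\in\cD$ the following hold.
\begin{enumerate}
\item $\E_z\sup_{t\le\varsigma}|\tilde Z_t-z|^p\le C\,\E_z\varsigma^{p/2}$ for $p\in\{2,4\}$ and every stopping time $\varsigma$.
\item $\E_zH_{\delta T}\le R\bigl(\eps+C\eps^{-1}\sqrt\delta\,(1+|y|^2/T)\bigr)$ for $\eps,\delta\in(0,1)$.
\item $\E_z\tau_R\le C\min\{T(1+|y|/\ell),\,R\,b(R)\}$.
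\item If $x\ge2R$, then $\PP_z(\inf_tX_t\le R)\le Cb(R)/R$. In particular, $X_t\to\infty$ almost surely from every starting point.
\item $\E_z\int_0^\infty\one_{Q_A}(Z_t)\ud t\le CT$ and $\E_z\int_0^\infty\one_{\{X_t\le AR\}}\ud L_t\le CR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cD$ contains the ball of radius $\rho'\ge0$ about $z^*$. When $Z_t\in\partial\cD$, convexity gives $(\tilde Z_t-z^*)\cdot n\le(Z_t-z^*)\cdot n\le-\rho'$. Therefore
\begin{equation}\label{eq:tanaka}
|\tilde Z_t-z^*|^2+2\rho'L_t\le|z-z^*|^2+(d+1)t+2\int_0^t(\tilde Z_u-z^*)\cdot\mathrm dW_u .
\end{equation}
With $\rho'>0$ and localisation, this excludes explosion. With $z^*=z$ and $\rho'=0$, the Burkholder--Davis--Gundy inequality gives (a).

For (b), by~\eqref{eq:H}, (a) and the Markov property at $\tau_{\eps R}$, we may assume $x\ge\eps R$. Then $D_x\supseteq\eps K_R$ contains a ball of radius $\eps\rho$ about some $y'\in B_\ell$. Hence $\cD$ contains the ball of radius $\rho'=\sqrt\delta\eps\rho$ about $z^*=(x+\rho',y+\sqrt\delta(y'-y))$. As $|z-z^*|^2\le C\delta(T+|y|^2)$, \eqref{eq:tanaka} gives (b).

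For $a\ge1$ let $\varsigma_a=\tau_R\wedge\inf\{t:|Y_t|\ge a\ell\}$. By Lemma~\ref{le:body}(a) there is a unit vector $e$ with $|y\cdot e|\le w:=2d\min\{a\rho,b(R)\}$ on $D_R\cap B_{a\ell}$. It\^o's formula for $(Y\cdot e)^2$ and~\eqref{eq:H} give
\[
\E_z\varsigma_a\le w^2+2w\,\E_zL_{\varsigma_a}\le C\min\{aT,R\,b(R)\}.
\]
Letting $a\to\infty$ yields the second bound in (c). If $|y|\le a\ell$, then (a) gives $\PP_z(\varsigma_{2a}<\tau_R)\le C/a$. So the bounded function $F(a)=\sup_{|y|\le a\ell}\E_z\tau_R$ satisfies $F(a)\le CaT+(C/a)F(2a)$. Taking the supremum of $F(a)/a$ over $a\ge4C$ gives $F(a)\le C'aT$, which completes (c).

To reach level $R$ from level $2R$ before $\tau_{4R}$, the process $W^0$ must reach $-R$. By Doob's inequality and (c), this has probability at most $Cb(R)/R$. As $b(x)/x$ is non-increasing, the same bound holds for each downward step of $X$ between the levels $2^jR$. Comparison with a biased random walk gives (d). Finally, (e) follows from (c) and~\eqref{eq:H}, because by (d) the number of returns from level $2AR$ to level $AR$ has bounded mean.
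\end{proof}

\section{The Green function}\label{sec:green}

By Lemma~\ref{le:apriori}, the expected occupation measure of $Z$ started at $z_0$ is locally finite. By It\^o's formula it is a weak solution, away from $z_0$, of the adjoint of the elliptic boundary problem $(\Delta,(n+\gamma)\cdot\nabla)$. Classical regularity theory~\cite[Ch.~2]{LM} shows that it has a density $G$ which is smooth on $\cD\setminus\{z_0\}$, boundary included. By the maximum principle and Hopf's lemma, $G>0$ there. We use no constants from this theory.

For $f\in C_c^\infty(\cD\setminus\{z_0\})$, It\^o's and Green's formulae then give
\begin{gather}
\E\int_0^\infty f(Z_t)\ud t=\int_\cD fG,\qquad \E\int_0^\infty f(Z_t)\ud\Lambda_t=\frac12\int_{\partial\cD}fG,\label{eq:occ}\\
\int_\cD\nabla f\cdot\nabla G=\int_{\partial\cD}G\,\gamma\cdot\nabla f .\label{eq:weak}
\end{gather}

\subsection{Uniform bounds}
Put $\bar G=\rho/|K_R|$, so that $\bar G|Q_A|\asymp T$.

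\begin{proposition}\label{pr:green}
Uniformly in $a\in(0,\frac14]$,
\[
\sup_{Q_A}G\le C\bar G,\qquad\int_{Q_A}|\nabla G|^2\le C\bar G,\qquad\bar G\int_{Q_A}\bigl|\nabla(G/\bar G)^a\bigr|^2\le Ca .
\]
\end{proposition}

\begin{proof}
Let $p>0$ and $g=(G/\bar G)^{p/2}$. Insert $f=\omega G^{p-1}$ in~\eqref{eq:weak} and integrate by parts along $\partial\cD$. For smooth $\omega$ supported in $Q_{2A}$, and hence for Lipschitz $\omega$, this gives
\begin{equation}\label{eq:energy}
\frac{4(p-1)}p\int_\cD\omega|\nabla g|^2+\int_\cD\nabla\omega\cdot\nabla g^2=\int_{\partial\cD}g^2\bigl(\gamma\cdot\nabla\omega-(p-1)\,\omega\dv_{\partial\cD}\gamma\bigr).
\end{equation}

Let $p\ge2$, $A\le A'<A''\le2A$ and $\kappa=p+(A''-A')^{-1}$. Choose a smooth cut-off $\chi=\chi_1(x)\chi_2(|y|)$ with values in $[0,1]$, equal to $1$ on $Q_{A'}$ and to $0$ off $Q_{A''}$, such that
\[
|\nabla\chi|\le C\kappa/\ell,\qquad|\partial_x\chi|\le C\kappa/R,\qquad|\gamma\cdot\nabla\chi|\le C\kappa/R .
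\]
The last bound holds because the $y$-part of $\gamma$ is $O(n_0)=O(\ell/R)$ on $Q_{2A}$. Set $h=\chi g$ and
\[
I=\frac{\kappa^2}T\int_{Q_{A''}}g^2,\qquad I_1=\int_\cD\chi^2|\nabla g|^2,\qquad I_2=\frac\kappa R\int_{\partial\cD}\chi g^2 .
\]

\emph{Gradient bound.} Applying~\eqref{eq:trace} to $\chi g^2$ on each section, and using $R\rho=\ell^2=T$, we get $I_2\le CI+C\sqrt{II_1}$. By Lemma~\ref{le:div}, \eqref{eq:energy} with $\omega=\chi^2$ gives $2I_1\le C\sqrt{II_1}+CI_2$. Hence
\begin{equation}\label{eq:cacc}
I_1+I_2+\int_\cD|\nabla h|^2\le CI .
\end{equation}

\emph{Bound on a single section.} Let $x_*$ maximise $m(x)=\int_{D_x}h^2$, and put $\Omega=\cD\cap\{x_*\le x\le x_*+\rho\}$. Let $\zeta(x)$ equal $1$ before $x_*$, equal $0$ after $x_*+\rho$, and be linear in between. Use~\eqref{eq:energy} with $\omega=\zeta\chi^2$. The terms not containing $\zeta'$ either have a favourable sign or are $O(I)$ by~\eqref{eq:cacc}. Also $\rho^{-1}\int g^2|\partial_x\chi^2|\le CI$. Therefore
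\[
\frac1\rho\int_{\partial\cD\cap\Omega}h^2\,\gamma\cdot e_0\le\frac1\rho\int_\Omega\partial_xh^2+CI .
\]
By the divergence theorem,
\[
\int_\Omega\partial_xh^2=m(x_*+\rho)-m(x_*)-\int_{\partial\cD\cap\Omega}h^2n_0\le0 .
\]
Since $\gamma\cdot e_0\ge c$, we obtain $\int_{\partial\cD\cap\Omega}h^2\le C\rho I$. The function $h$ vanishes on the spherical part of the boundary of each section of $Q_{2A}$, so~\eqref{eq:fried} and~\eqref{eq:cacc} give $\int_\Omega h^2\le C\rho^2I$. As $\Omega\supseteq[x_*,x_*+\rho]\times D_{x_*}$, integration along horizontal segments yields
\begin{equation}\label{eq:sup}
\sup_xm(x)=m(x_*)\le\frac2\rho\int_\Omega h^2+2\rho\int_\Omega|\partial_xh|^2\le C\rho I .
\end{equation}

\emph{Iteration.} Let $\vartheta=1+2/d$, and take norms with respect to Lebesgue measure divided by $R|K_R|$. Integrating~\eqref{eq:sob} over $x$ and using~\eqref{eq:cacc} and~\eqref{eq:sup}, we find
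\[
\|G\|_{L^{p\vartheta}(Q_{A'})}\le(C\kappa^2)^{1/p}\|G\|_{L^p(Q_{A''})}.
\]
Iterating with $p=2\vartheta^j$ on geometrically converging boxes gives
\[
\sup_{Q_{A'}}G\le C(A''-A')^{-C}\|G\|_{L^2(Q_{A''})}\le\tfrac12\sup_{Q_{A''}}G+C(A''-A')^{-2C}\|G\|_{L^1(Q_{2A})}.
\]
The usual absorption lemma~\cite[Lem.~4.3]{HL} gives $\sup_{Q_A}G\le C\|G\|_{L^1(Q_{2A})}$, which is at most $C\bar G$ by Lemma~\ref{le:apriori}(e). The second assertion is now~\eqref{eq:cacc} with $p=2$.

For the third, use~\eqref{eq:energy} with $p=2a$ and $\omega=\chi^2$, where $\chi$ is the cut-off for $A'=A$ and $A''=2A$. Now $g\le C$, and both $R^{-1}\sigma(Q_{2A})$ and $\int|\nabla\chi|^2$ are at most $C/\bar G$. Since $p<1$, multiplying~\eqref{eq:energy} by $-1$ and using Lemma~\ref{le:div} gives $(2/p)I_1\le I_1+C/\bar G$. This proves the claim.
\end{proof}

\subsection{Additive functionals}
For smooth $f,\tilde f$ supported in $Q_A$, let
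\[
\cI=\int_0^\infty f(Z_t)\ud t+\int_0^\infty\tilde f(Z_t)\ud\Lambda_t,\qquad w(z)=\E_z\cI .
\]
By Lemma~\ref{le:apriori}(e) and the Markov property, $w$ is bounded and $\cI$ is square integrable. The function $w$ solves an oblique derivative problem with smooth data, so it is smooth. Conditioning $\cI$ on the past gives the martingale $w(z_0)+\int\nabla w(Z)\cdot\mathrm dW$. This, the Markov property and~\eqref{eq:occ} give
\begin{equation}\label{eq:second}
\int_\cD G|\nabla w|^2\le\E\cI^2=2\int_\cD fwG+\int_{\partial\cD}\tilde fwG .
\end{equation}

\begin{lemma}\label{le:KV}
For a smooth vector field $F$ supported in $Q_A$, define
\[
\cI(F)=\frac12\int_0^\infty\dv F(Z_t)\ud t+\int_0^\infty(F\cdot n)(Z_t)\ud\Lambda_t .
\]
Then $\E|\cI(F)|\le C\bigl(\bar G\int_\cD|F|^2\bigr)^{1/2}$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:second} to $\cI=\cI(F)+\frac12\int_0^\infty(F\cdot\nabla\log G)(Z_t)\ud t$. By the divergence theorem,
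\[
\E\cI^2=\int_\cD w\dv(GF)+\int_{\partial\cD}wG\,F\cdot n=-\int_\cD G\,F\cdot\nabla w\le\Bigl(\int_\cD G|F|^2\Bigr)^{1/2}(\E\cI^2)^{1/2}.
\]
So $\E|\cI(F)|\le(\int G|F|^2)^{1/2}+\frac12\int|F||\nabla G|$, and Proposition~\ref{pr:green} applies.
\end{proof}

\section{Scaling limits and the law of large numbers}\label{sec:lln}

\subsection{Compactness}
Put $\xi^R_t=H_{Tt}/R$ and $\eta^R_t=Y_{Tt}/\ell$. By Lemma~\ref{le:apriori}(a) and $\ell=o(R)$,
\begin{equation}\label{eq:XH}
X_{Tt}/R-\xi^R_t\to0\quad\text{locally uniformly in $t$, in probability.}
\end{equation}
For $x>0$ define measures on $\R^d$ by
\[
\fm^R_x(f)=\frac1{|K_R|}\int_{D_{Rx}}f(y/\ell)\ud y,\qquad\fp^R_x(f)=\frac\rho{2|K_R|}\int f(y/\ell)\,s(Rx,y)\,\sigma_{Rx}(\mathrm dy).
\]

\begin{lemma}\label{le:compact}
Every sequence $R\to\infty$ has a subsequence along which the following hold.
\begin{enumerate}
\item $(\xi^R,\eta^R)\Rightarrow(\xi,\eta)$ locally uniformly. The process $\xi$ is non-decreasing, unbounded and positive on $(0,\infty)$, with $\xi_0=0$.
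\item For every $x>0$, $\ell(Rx)/\ell\to\hat\ell(x)\in(0,\infty)$, and $\fm^R_x\to\fm_x$, $\fp^R_x\to\fp_x$ vaguely. Both limit measures are vaguely continuous in $x$, charge every $B_l$, and charge no $\partial B_l$, for $l>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tightness of $\eta^R$ follows from Lemma~\ref{le:apriori}(a) and Kolmogorov's criterion. Tightness of $\xi^R$ follows from Lemma~\ref{le:apriori}(a),(b) and Aldous's criterion~\cite{Aldous}. By Lemma~\ref{le:apriori}(c) and~\eqref{eq:scale}, $\limsup_R\E\tau_{Rx}/T\le C\max\{x,x^2\}$. With~\eqref{eq:XH}, letting $x\to0$ shows that $\xi$ is positive, and taking $x$ large shows that it is unbounded.

By Lemmas~\ref{le:body}(a) and~\ref{le:sections}, $\fm^R_x(B_l)\asymp\fp^R_x(B_l)\asymp1$ locally uniformly in $x,l>0$, and both families are asymptotically equicontinuous in $x$. Together with~\eqref{eq:scale}, a diagonal argument gives the convergence and continuity in (b). For $k\ge1$ we have $D_x\cap B_{kl}\subseteq k(D_x\cap B_l)$. Volume and perimeter are monotone on convex bodies, so the limits give mass $O(k-1)$ to $B_{kl}\setminus B_l$. Thus they charge no sphere.
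\end{proof}

Fix such a subsequence, and write $\fm=\fm_x(\mathrm dy)\ud x$, and likewise $\fp,\fm^R,\fp^R$. These are measures on $\mathbb H=(0,\infty)\times\R^d$, as are
\[
\pi_1(f)=\E\int_0^\infty f(\xi_t,\eta_t)\ud t,\qquad\pi_2(f)=\E\int_0^\infty f(\xi_t,\eta_t)\ud\xi_t .
\]
By Lemma~\ref{le:apriori}(c),(d), the last exit time from $Q_A$, divided by $T$, is tight. So for $f\in C_c(\mathbb H)$, the integrals of $f(X_{Tt}/R,\eta^R_t)$ against $\mathrm dt$ and $\mathrm d\xi^R_t$ converge jointly in law to the integrals above. Their second moments are bounded by Lemma~\ref{le:apriori}(e) and the Markov property. With $g_R(x,y)=G(Rx,\ell y)/\bar G$, \eqref{eq:occ} therefore gives
\begin{equation}\label{eq:pi}
g_R\,\fm^R\to\pi_1,\qquad g_R\,\fp^R\to\pi_2\qquad\text{vaguely on }\mathbb H .
\end{equation}

\subsection{The speed of the limit}

\begin{lemma}\label{le:avg}
Let $f_R,\tilde f_R$ be continuous, uniformly bounded and supported in $Q_A$. Suppose that, for each $x>0$, the image under $y\mapsto y/\ell$ of the signed measure
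\[
\varrho^R_x=|K_R|^{-1}\Bigl(f_R(Rx,y)\one_{D_{Rx}}(y)\ud y+\frac\rho2\tilde f_R(Rx,y)\,\sigma_{Rx}(\mathrm dy)\Bigr)
\]
converges weakly to $\varrho_x$. Then
\[
\limsup_R\E\Bigl(\frac1T\int_0^\infty f_R(Z_t)\ud t+\frac1R\int_0^\infty\tilde f_R(Z_t)\ud\Lambda_t\Bigr)^2\le C\int\|\varrho_x\|_\TV\ud x ,
\]
where $C$ depends on $f_R,\tilde f_R$ only through their uniform bound.
\end{lemma}

\begin{proof}
After enlarging $A$ and approximating uniformly, we may assume that $f_R,\tilde f_R$ are smooth. Call the functional $\cI$, and let $w=\E_\cdot\cI$ and $\psi=wG/\bar G$. By Lemma~\ref{le:apriori}(e), $|w|+\E\cI^2\le C$. Proposition~\ref{pr:green} and~\eqref{eq:second} give
\[
\sup_{Q_A}|\psi|+\bar G\int_{Q_A}|\nabla\psi|^2\le C,\qquad\E\cI^2=2\int\varrho^R_x\bigl(\psi(Rx,\cdot)\bigr)\ud x+o(1).
\]
Apply Lemma~\ref{le:body}(c) on the section of $Q_A$ at $Rx$, and put $e(x)=\ell\|\nabla_y\psi(Rx,\cdot)\|$. Then $\int e^2\ud x\le C$. Replacing $\psi$ by $\psi^\delta$, extended to $\R^d$ with the same supremum and Lipschitz constant, we get
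\[
|\varrho^R_x(\psi)|\le C\sqrt\delta\,e(x)+C\|\varrho_x\|_\TV+C\eps_R(x)\bigl(1+\delta^{-d/2}e(x)\bigr).
\]
Here $\eps_R(x)$ is the bounded-Lipschitz distance between $\varrho_x$ and the image of $\varrho^R_x$. It is bounded and tends to $0$ for each $x$. Integrate over $x\in[1/A,A]$, and let $R\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proposition}\label{pr:limit}\leavevmode
\begin{enumerate}
\item On each compact subset of $\mathbb H$, $\pi_1\le C\fm$ and $\pi_2\le C\fp$.
\item If $f_1,f_2$ are bounded Borel functions with compact support in $\mathbb H$ and $f_1\fm=f_2\fp$, then
\[
\int_0^\infty f_1(\xi_t,\eta_t)\ud t=\int_0^\infty f_2(\xi_t,\eta_t)\ud\xi_t\qquad\text{almost surely.}
\]
\item $\fm+\fp$ is absolutely continuous with respect to $\pi_1+\pi_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from~\eqref{eq:pi} and Proposition~\ref{pr:green}. For arbitrary $f_1,f_2\in C_c(\mathbb H)$, apply Lemma~\ref{le:avg} with $f_R=f_1(x/R,y/\ell)$ and $\tilde f_R=-f_2(x/R,y/\ell)\,s/(1+sn_0)$. By Fatou's lemma,
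\[
\E\Bigl(\int f_1(\xi,\eta)\ud t-\int f_2(\xi,\eta)\ud\xi\Bigr)^2\le C\|f_1\fm-f_2\fp\|_\TV .
\]
Bounded approximation in $L^1(\fm+\fp)$, together with (a), gives (b).

For (c), let $\lambda^R=\fm^R+\fp^R$ and $\lambda=\fm+\fp$. Let $\bar g(x)$ be the mean of $(G/\bar G)^a$ over the section of $Q_A$ at $Rx$. Lemma~\ref{le:body}(c) with $\delta=1$ and Proposition~\ref{pr:green} give
\[
\int_{[1/A,A]\times B_A}|g_R^a-\bar g|\ud\lambda^R\le C\sqrt a .
\]
Let $f(x,y)$ and $\chi(y)$ be continuous, with values in $[0,1]$ and supports in $[1/A,A]\times B_A$ and $B_A$. Since $g_R\le Cg_R^a$, two applications of the last display, followed by H\"older's inequality, give
\begin{align*}
\int\lambda^R_x(f)\,\fp^R_x(\chi g_R)\ud x&\le C\int\lambda^R_x(f)\,\bar g(x)\ud x+C\sqrt a\\
&\le C\lambda^R(fg_R^a)+C\sqrt a\le C\bigl(\lambda^R(fg_R)\bigr)^a+C\sqrt a .
\end{align*}
By~\eqref{eq:pi}, it follows that
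\[
\int\lambda_x(f)\chi(y)\,\pi_2(\mathrm dx,\mathrm dy)\le C\bigl((\pi_1+\pi_2)(f)\bigr)^a+C\sqrt a .
\]
Let $E\subset\mathbb H$ be compact with $(\pi_1+\pi_2)(E)=0$, and take $A$ large. Letting $f\downarrow\one_E$ and then $a\to0$ gives $\int\lambda_x(\one_E)\chi\ud\pi_2=0$. Now $A$ and $\chi$ are arbitrary, and the first marginal of $\pi_2$ is Lebesgue measure. Hence $\lambda(E)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lln}}
By Lemma~\ref{le:compact}(a) and~\eqref{eq:XH}, $X_{T(R)}/R$ is tight in $(0,\infty)$. With~\eqref{eq:scale} this proves the first assertion. Since $q(x)\asymp\rho(x)$ and $\rho(\cdot)$ is non-decreasing, $\Theta(kx)\ge(1+c(k-1))\Theta(x)$ for $k\ge1$. So (ii) implies (i). It suffices to prove the remaining implications along a subsequence as in Lemma~\ref{le:compact}.

Assume (iii). Then $\fm_x$ and $\fp_x$ are proportional on $B_{A\hat\ell(x)}$ for every $A\ge1$. Thus $\fm_x=\hat q(x)\fp_x$, where $\hat q(x)=\lim q(Rx)/\rho>0$. Proposition~\ref{pr:limit}(b) and monotone convergence show that the time spent by $\xi$ in $(0,x]$ is $\hat\Theta(x)=\int_0^x\hat q$. Hence $\hat\Theta(\xi_1)=1$. By bounded convergence, $\Theta(Rx)/T\to\hat\Theta(x)$ locally uniformly. So $\Theta(X_T)/T\to1$ in probability, which is (ii).

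Assume (i). Then $\xi$ is deterministic. By Proposition~\ref{pr:limit}(a), its occupation measure has a density $\theta(x)$. So $\xi$ is strictly increasing, $\mathrm dt=\theta(\xi_t)\ud\xi_t$, and $\pi_1=\theta\pi_2$. Let $\alpha$ be the density of $\fm$ with respect to $\fm+\fp$. Since $(1-\alpha)\fm=\alpha\fp$, Proposition~\ref{pr:limit}(b) gives $(1-\alpha)\pi_1=\alpha\pi_2$. Therefore $\alpha=(1-\alpha)\theta$ almost everywhere for $\pi_1+\pi_2$, and by Proposition~\ref{pr:limit}(c) also for $\fm+\fp$. This says that $\fm=\theta(x)\fp$.

So $\fm_x$ and $\fp_x$ are proportional for almost every $x$, and by continuity for $x=1$. Hence the images of $\mu_{R,A\ell}$ and $\nu_{R,A\ell}$ under $y\mapsto y/\ell$ have the same weak limit. This is (iii).\qed

\section{The central limit theorem}\label{sec:clt}

We now assume~\eqref{eq:mix}, and evaluate $b,r,S$ at $R$ when no argument is shown. Enlarging $x_1$ changes $\Theta$ and $V$ by constants, so we may take $x_1>X_0$ as large as needed. Now $\rho=r$, and $Q_A$ is the whole slab $\cD\cap\{R/A\le x\le AR\}$. Lemma~\ref{le:sections} with $l=4b(x)$ gives, for $k\in[1,2]$,
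\begin{equation}\label{eq:slow}
|q'(x)|\le Cq(x)/x,\qquad\|\mu_x-\mu_{kx}\|_\TV+\dW(\nu_x,\nu_{kx})/b(x)\le C(k-1).
\end{equation}
Moreover $r^2\le b^2=o(S)$ and $S(2x)\ge\sqrt2S(x)$. Consequently
\begin{equation}\label{eq:dyadic}
\sum_{j\ge0:\,2^{-j}R\ge x_1}b(2^{-j}R)^2=o(S).
\end{equation}
The weak form of the problem defining $\varphi_x$ is
\begin{equation}\label{eq:weakN}
\int\nabla\varphi_x\cdot\nabla\psi\ud\mu_x=2\int\psi\ud(\nu_x-\mu_x).
\end{equation}
Taking $\psi=\varphi_x$ and using Lemma~\ref{le:body}(c) with $\delta=1$ gives $\cE(x)\le Cb(x)^2$. Thus $V\le CS^2$. The sections vary smoothly, so $(x,y)\mapsto\nabla\varphi_x(y)$ is smooth. We regard gradients in $y$ as vector fields on $\cD$ with zero first component.

\subsection{Reduction to an additive functional}
For bounded Borel $\zeta$ with compact support in $[x_1,\infty)$, put
\[
\cK(\zeta)=\int_0^\infty\zeta(X_t)\bigl(\mathrm dt-qs|n'|\ud\Lambda_t-q\ud W^0_t\bigr),
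\]
where the coefficients are evaluated at $Z_t$. If $\zeta$ is smooth, then $\cK(\zeta)=\cI(\zeta\nabla\varphi_x)-\int\zeta q\ud W^0$. By Lemma~\ref{le:KV}, Proposition~\ref{pr:green} and approximation, every $\zeta$ supported in $[R/A,R]$ satisfies
\begin{equation}\label{eq:Kbound}
\E|\cK(\zeta)|\le CS\Bigl(\frac1R\int\zeta^2\ud x\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{le:reduce}
Let $\bar\tau_R=\sup\{t:X_t\le R\}$. Both $\tau_R$ and $\bar\tau_R$ equal $\Theta(R)+\cK(\one_{(x_1,R)})+o_\PP(S)$.
\end{lemma}

\begin{proof}
Choose a unit vector $e$ with $|y\cdot e|\le Cr$ on $D_{2R}$. It\^o's formula for $(Y\cdot e)^2$ bounds the increments of $L$ from below, and gives
\[
X_{\tau_R+u}-R\ge cu/r-Cr+M_u\qquad(0\le u\le\tau_{2R}-\tau_R),
\]
where $M$ is a martingale with $\mathrm d[M]_u\le C\ud u$. With Lemma~\ref{le:apriori}(d), this gives $\bar\tau_R-\tau_R=O_\PP(r^2)$. So, with $\zeta=\one_{(x_1,R)}$, both times equal $\int_0^\infty\zeta(X_t)\ud t+o_\PP(S)$.

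Let $\mathcal L^x$ be the total semimartingale local time of $X$ at $x$. The It\^o--Tanaka formula gives
\[
\Theta(R)=\int_0^\infty(\zeta q)(X_t)\ud X_t+\frac12\int\mathcal L^x\ud(\zeta q)(x).
\]
We have $\E\mathcal L^x\le\int_{D_x}G\le Cr(x)$. By~\eqref{eq:slow} and~\eqref{eq:dyadic}, the last term is $o(S)$ in $L^1$. Finally,
\[
\mathrm dX=\mathrm dW^0+s|n'|\ud\Lambda+O(n_0)\ud L,\qquad qn_0\le Cb(x)^2/x .
\]
So the $O(n_0)$ term contributes $o(S)$ in $L^1$, by Lemma~\ref{le:apriori}(e) and~\eqref{eq:dyadic}.
\end{proof}

\subsection{Martingale approximation}
For Lipschitz $\psi$ on $\R^d$, \eqref{eq:weakN} gives
\begin{equation}\label{eq:var}
\cF_x(\psi):=\int|\nabla\psi|^2\ud\mu_x-4\int\psi\ud(\nu_x-\mu_x)=\int|\nabla\psi-\nabla\varphi_x|^2\ud\mu_x-\cE(x).
\end{equation}

\begin{lemma}\label{le:corr}
For $\eps>0$ there are $C_\eps<\infty$ and $k_\eps>1$ with the following property. For each large $x$ there is $\psi\in C^\infty(\R^d)$ with $\psi(0)=0$, $|\nabla\psi|\le C_\eps b(x)$, and
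\[
\int|\nabla\psi-\nabla\varphi_{kx}|^2\ud\mu_{kx}\le\eps^2b(x)^2\qquad\text{for all }k\in[1,k_\eps].
\]
\end{lemma}

\begin{proof}
Extend the function $\varphi_x^\delta$ of Lemma~\ref{le:body}(c) to $\R^d$ with the same Lipschitz constant. Mollify it on a sufficiently small scale, and subtract its value at $0$. The result $\psi$ satisfies
\[
|\nabla\psi|\le C\delta^{-d/2}b(x),\qquad\cF_x(\psi)\le-\cE(x)+C\sqrt\delta\,b(x)^2 .
\]
By~\eqref{eq:slow}, for $k\in[1,2]$,
\[
-\cE(kx)\le\cF_{kx}(\psi)\le-\cE(x)+\Delta,\qquad\Delta=C\bigl(\sqrt\delta+\delta^{-d}(k-1)\bigr)b(x)^2 .
\]
Exchanging the roles of $x$ and $kx$ gives $-\cE(x)\le-\cE(kx)+\Delta$. Hence $\cF_{kx}(\psi)+\cE(kx)\le2\Delta$. Choose $\delta$ and then $k_\eps$, and use~\eqref{eq:var}.
\end{proof}

Fix $A\ge2$ and $\eps\in(0,1)$. Below, $C_0$ depends on neither, $C_A$ depends on $A$ only, and $C$ may depend on both. Choose finitely many smooth $\zeta_j\ge0$, supported in $(1/A,1)\cap[a_j,k_\eps a_j]$ with $a_j\in[1/A,1]$, such that $\sum\zeta_j\le1$ and $\int_{1/A}^1(1-\sum\zeta_j)\le\eps^2$. Let $\psi_j$ be given by Lemma~\ref{le:corr} at $x=Ra_j$, and set
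\[
\zeta(x)=\sum_j\zeta_j(x/R),\qquad U(x,y)=\sum_j\zeta_j(x/R)\psi_j(y).
\]
On $\cD$ we then have
\begin{equation}\label{eq:U}
|\nabla_yU|+R|\partial_x\nabla_yU|\le Cb,\qquad|\partial_xU|\le\frac{Cb^2}R,\qquad\int|\nabla_yU-\zeta\nabla\varphi_x|^2\ud\mu_x\le\eps^2b^2 .
\end{equation}
Apply~\eqref{eq:Kbound} on $[R/A,R]$, and with $A=2$ on each dyadic interval below it. This gives
\[
\E|\cK(\one_{(x_1,R)}-\zeta)|\le(C_0A^{-1/2}+C_A\eps)S .
\]
By Lemma~\ref{le:KV} and~\eqref{eq:U}, $\E|\cI(\zeta\nabla\varphi_x-\nabla U)|\le C_A\eps S+o(S)$. Since $U(Z_t)=0$ for $t=0$ and for all large $t$, It\^o's formula gives
\[
\cI(\nabla U)=-\int_0^\infty\nabla U\cdot\mathrm dW+\int_0^\infty s\,(n_0\,n\cdot\nabla U-\partial_xU)\ud L .
\]
The last integrand is $O(b^2/R)$, so by Lemma~\ref{le:apriori}(e) its integral is $O(b^2)=o(S)$ in $L^1$. Let $M=\int(\zeta qe_0+\nabla U)\cdot\mathrm dW$. With Lemma~\ref{le:reduce} we have shown that
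\begin{equation}\label{eq:approx}
\tau_R-\Theta(R)=-M_\infty+\mathcal R+o_\PP(S),\qquad\E|\mathcal R|\le(C_0A^{-1/2}+C_A\eps)S .
\end{equation}

\subsection{The quadratic variation}
Let $\Phi=\zeta^2q^2+|\nabla_yU|^2$ and $\bar\Phi(x)=\int\Phi(x,\cdot)\ud\mu_x$, so that $\Phi\le Cb^2$. By~\eqref{eq:U},
\[
[M]_\infty=\int_0^\infty\Phi(Z_t)\ud t+o_\PP(S^2).
\]
On each section solve $\frac12\Delta_y\psi=\Phi-\bar\Phi$ with zero Neumann data. Testing with $\psi$ and using Lemma~\ref{le:body}(c) with $\delta=1$ gives $\|\nabla_y\psi\|_{L^2(\mu_x)}\le Cb^3$. Moreover,
\[
\int_0^\infty\Phi(Z_t)\ud t=\cI(\nabla_y\psi+\bar\Phi\nabla\varphi_x)+\int_0^\infty(\bar\Phi q)(X_t)\,s|n'|\ud\Lambda_t .
\]
By Lemma~\ref{le:KV}, the first term on the right is $O(b^2S)=o(S^2)$ in $L^1$. In the second, $s|n'|\ud\Lambda=(1+o(1))\ud H$. By~\eqref{eq:slow} and~\eqref{eq:U}, $|(\bar\Phi q)'|\le Cb^2r/R$, so~\eqref{eq:XH} allows us to replace $X$ by $H$. Hence
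\begin{equation}\label{eq:QV}
[M]_\infty=\int\bar\Phi q\ud x+o_\PP(S^2),\qquad\Bigl|\int\bar\Phi q\ud x-V(R)\Bigr|\le(C_0/A+C_A\eps)S^2 ,
\end{equation}
where the second estimate follows from~\eqref{eq:U} and the choice of $\zeta$.

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{th:clt}]
By the Dambis--Dubins--Schwarz theorem~\cite[Ch.~V]{RY}, $M_\infty/S$ is a standard Brownian motion evaluated at $[M]_\infty/S^2$. In~\eqref{eq:approx} and~\eqref{eq:QV}, let $R\to\infty$, then $\eps\to0$, and then $A\to\infty$. This proves the limit theorem for $\tau_R$, and by Lemma~\ref{le:reduce} also for $\bar\tau_R$.

Suppose now that $\liminf V/S^2>0$. Fix $a\in\R$ and put $R=x_t+a\sqrt{V(x_t)}/q(x_t)$. By~\eqref{eq:mix}, $R\sim x_t$. By~\eqref{eq:slow} and $V'(x)\le CS(x)^2/x$,
\[
\Theta(R)=t+(a+o(1))\sqrt{V(x_t)},\qquad V(R)\sim V(x_t).
\]
Since $\{\tau_R>t\}\subseteq\{X_t\le R\}\subseteq\{\bar\tau_R\ge t\}$, the probability $\PP(X_t\le R)$ tends to the standard normal distribution function at $a$. This is~\eqref{eq:clt}.
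\end{proof}

\section{Elliptic cross-sections}\label{sec:ell}

Here we prove Theorem~\ref{th:ell}. For large $x$ we have $\rho(x)=b_1(x)$ and $T(x)\sim x^{1+\beta_1}$. Convexity gives $0\le b_i'\le b_i/x$.

\subsection{The Gaussian phase}
If $2\beta_2<1+\beta_1$, then~\eqref{eq:mix} holds and $q\sim\pi b_1/(2s)$. After division by $b_2$, the measures $\mu_x$ and $\nu_x$ converge to the semicircle law $\mu$ and the uniform law $\nu$ on $\{0\}\times[-1,1]$. We claim that
\begin{equation}\label{eq:gamma}
\frac{\cE(x)}{b_2(x)^2}\to\sup_f\Bigl\{4\int f\ud(\nu-\mu)-\int(f')^2\ud\mu\Bigr\},
\end{equation}
where $f$ ranges over Lipschitz functions on $[-1,1]$.

Indeed, $\cE(x)=\sup_\psi(-\cF_x(\psi))$ by~\eqref{eq:var}, and the choice $\psi=b_2^2f(y_2/b_2)$ gives the lower bound. For the upper bound take $\psi$ from Lemma~\ref{le:corr}, which attains the supremum up to $\eps^2b(x)^2$. Along subsequences, the functions $b_2^{-2}\psi(b_1y_1,b_2y_2)$ converge uniformly on the unit disc to a Lipschitz function of $y_2$ alone. Lower semicontinuity of the $L^2$-norm of the $y_2$-derivative proves~\eqref{eq:gamma}.

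In terms of distribution functions, the supremum is $4\int(F_\mu-F_\nu)^2/F_\mu'$. The substitution $y_2=\sin\theta$ turns this into
\[
2\pi\int_{-\pi/2}^{\pi/2}\Bigl(\frac{\theta+\sin\theta\cos\theta}\pi-\frac{\sin\theta}2\Bigr)^2\ud\theta=\frac{5\pi^2-49}{12}>0 .
\]
Therefore $V(x)\sim\frac{5\pi^2-49}{12}\cdot\frac{\pi}{2s}\cdot\frac{x^{1+\beta_1+2\beta_2}}{1+\beta_1+2\beta_2}$, and~\eqref{eq:clt} gives (a).\qed

\subsection{The critical line}\label{sec:crit}
Let $2\beta_2=1+\beta_1$, so that $\ell\sim b_2(R)$ and $|K_R|\sim\pi\rho\ell$. Take a limit as in Lemma~\ref{le:compact}, and identify $\{0\}\times\R$ with $\R$. Then $|\eta|\le\xi^{\beta_2}$ and
\[
\fm=\frac2\pi h\ud x\ud y,\qquad\fp=\frac s\pi\one_{\{h>0\}}\ud x\ud y,\qquad h(x,y)=x^{\beta_1}\bigl(1-y^2x^{-2\beta_2}\bigr)_+^{1/2}.
\]
Apply Proposition~\ref{pr:limit}(b) with $f_2=2hf_1/s$, where $f_1$ is the indicator of an interval in $x$, restricted to $|y|\le x^{\beta_2}$. It follows that $\xi$ is strictly increasing and $\mathrm dt=(2h/s)\ud\xi$. By Proposition~\ref{pr:limit}(a), neither $\mathrm dt$ nor $\mathrm d\xi$ charges the times at which $h(\xi,\eta)=0$. This proves the first of the equations
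\begin{equation}\label{eq:system}
\mathrm d\xi=\frac{s}{2h(\xi,\eta)}\ud t,\qquad\mathrm d\eta=\mathrm d\cW+\frac{\partial_yh}{2h}(\xi,\eta)\ud t\qquad(t>0).
\end{equation}

For the second, pass to a further subsequence along which the rescaled last coordinate of $W$ converges jointly with $(\xi^R,\eta^R)$. Its limit $\cW$ is a Brownian motion in the joint filtration. The process $\Gamma^R_t=\ell^{-1}\int_0^{Tt}n_2\ud L$ converges to $\Gamma=\eta-\cW$.

The part of $\partial D_x$ where $|y_2|\ge(1-\eps)b_2$ projects onto a length $O(\sqrt\eps\,b_1)$ of the $y_1$-axis. So~\eqref{eq:occ} and Proposition~\ref{pr:green} show that its expected contribution to the variation of $\Gamma^R$ within $Q_A$ is at most
\begin{equation}\label{eq:rim}
C\ell^{-1}\bar GR\sqrt\eps\,\rho\le C\sqrt\eps .
\end{equation}
For $\eps=1$ this bounds the whole variation. Hence integrals of functions in $C_c(\mathbb H)$ against $\mathrm d\Gamma^R$ converge to those against $\mathrm d\Gamma$.

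Let $f$ be continuous with compact support in $\{h>0\}$. Apply Lemma~\ref{le:avg} with
\[
f_R=-\frac{f\,\partial_yh}{2h},\qquad\tilde f_R=\frac R\ell\cdot\frac{fn_2}{1+sn_0},
\]
where $f$ and $h$ are evaluated at $(x/R,y_2/\ell)$. The function $\tilde f_R$ is bounded, because $n_2=O(\rho/\ell)=O(\ell/R)$ on its support. On each of the two arcs $\pm y_1>0$ of $\partial D_x$, the measure $n_2|n'|^{-1}\ud\sigma_x$ is the differential in $y_2$ of the half-thickness. So the boundary part of $\varrho_x$ is $\pi^{-1}f\partial_yh\ud y$, which cancels the interior part. Thus
\[
\int f(\xi,\eta)\ud\Gamma=\int\frac{f\,\partial_yh}{2h}(\xi,\eta)\ud t\qquad\text{almost surely.}
\]
By~\eqref{eq:rim} and the local $\fm$-integrability of $\partial_yh/h$, this extends to $f=f(x)\in C_c(0,\infty)$. As $\xi$ is strictly increasing, \eqref{eq:system} follows.

In the clock $\mathrm d\theta=\xi^{-2\beta_2}\ud t$, the ratio $U=\eta/\xi^{\beta_2}$ satisfies
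\[
\mathrm dU=\mathrm d\cW'-\Bigl(\frac U{2(1-U^2)}+\frac{s\beta_2U}{2\sqrt{1-U^2}}\Bigr)\ud\theta,\qquad\mathrm d\log\xi=\frac{s\ud\theta}{2\sqrt{1-U^2}},
\]
with $\cW'$ a Brownian motion, and $U$ spends no time at $\pm1$. The drift is decreasing, so pathwise uniqueness holds and $U$ is strong Markov. Parametrised by $a=\log\xi\in\R$, it is therefore the instantaneously reflected diffusion $\cU$ with the generator in (b).

This diffusion has a bounded scale function and a finite speed measure, so it is uniformly ergodic. Being defined for all $a\in\R$, it is stationary. The first equation in~\eqref{eq:system} now gives~\eqref{eq:expfun}. In particular, the law of $\xi$ does not depend on the subsequence, and~\eqref{eq:XH} gives the convergence in (b). Finally, $\xi$ is self-similar. If $\xi_1$ were constant, then $\xi$ and hence $|\cU|$ would be deterministic, which is false.\qed

\subsection{Beyond the critical line}
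Let $2\beta_2>1+\beta_1$, so that $T(x)/b_2(x)^2$ decays as a power of $x$. The sets $D_x\cap B_{A\ell(x)}$ are then asymptotically thin rectangles, so (iii) holds and $q\sim2b_1/s$. Put $R=x_t^*$. By Theorem~\ref{th:lln} and Lemma~\ref{le:apriori}(a),
\begin{equation}\label{eq:fluid}
X_{ut}/R\to u^{1/(1+\beta_1)},\qquad sL_{ut}/R\to u^{1/(1+\beta_1)}
\end{equation}
uniformly on $[0,1]$, in probability. Write $Y=(Y_1,Y_2)$. By Lemma~\ref{le:apriori}(a),(c),(d) and the Borel--Cantelli lemma, almost surely $X$ returns from $2^{j+1}$ to $2^j$ for only finitely many $j$, and $Y_2/b_2(X)\to0$.

The normal $n$ is proportional to $(O(1/x),-y_1/b_1^2,-y_2/b_2^2)$. As $x\to\infty$ and $y_2/b_2\to0$, this gives
\[
n_0=O\Bigl(\frac{b_1}x\Bigr),\qquad n_2=O\Bigl(\frac{b_1|y_2|}{b_2^2}\Bigr),\qquad2b_1+2y_1n_1=(1+o(1))\frac{b_1y_2^2}{b_2^2}+O\Bigl(\frac{b_1^2}x\Bigr).
\]
Extend $b_1,b_2$ to smooth positive functions on $\R_+$, and let $\Psi(x)=\frac2s\int_{x_1}^xb_1$. It\^o's formula for $\Psi(X)+Y_1^2$, with Lemma~\ref{le:apriori} applied on dyadic scales, gives
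\begin{equation}\label{eq:super}
\Psi(X_t)-t=M_t+(1+o_\PP(1))\int_0^t\frac{b_1(X)Y_2^2}{b_2(X)^2}\ud L+O_\PP(R^{2\beta_1}\log R),
\end{equation}
where $M=\frac2s\int b_1(X)\ud W^0+2\int Y_1\ud W^1$. The last error is $o_\PP(R^{\beta_1}\sqrt t)$.

It\^o's formula for $Y_1^4$ gives $6\int_0^tY_1^2\ud u\sim4\int_0^tb_1(X)^3\ud L$ in probability. With~\eqref{eq:fluid}, this yields
\[
[M]_t\sim\frac4{s^2}\Bigl(1+\frac{s^2}3\Bigr)\frac{1+\beta_1}{1+3\beta_1}\,tR^{2\beta_1}\qquad\text{in probability.}
\]

Since $\beta_1-2\beta_2<-1$, Lemma~\ref{le:apriori}(e) shows that $\int_0^\infty b_1b_2^{-2}\ud L<\infty$. Hence $\int_0^t|n_2|\ud L=o_\PP(\sqrt t)$. So on $[0,t]$ the process $Y_2$ is within $o_\PP(\sqrt t)$ of the last coordinate of $W$. By~\eqref{eq:fluid},
\[
t^{-2}R^{2\beta_2}\int_0^t\frac{b_1(X)Y_2^2}{b_2(X)^2}\ud L\Rightarrow\frac12\int_0^1u^{-\frac{2\beta_2}{1+\beta_1}}\cW_u^2\ud u .
\]
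To justify this near $u=0$, note that for all large $j$ the visits of $X$ to $[2^j,2^{j+1}]$ precede $\tau_{2^{j+2}}$. By Lemma~\ref{le:apriori} and the Cauchy--Schwarz inequality, the square root of the contribution of such visits has mean at most $C2^{j(1+\beta_1-\beta_2)}$. The sum of these bounds over $2^j\le\eps R$ is at most $C\eps^{1+\beta_1-\beta_2}tR^{-\beta_2}$, as required.

The martingale $M$ is orthogonal to the last coordinate of $W$. By Knight's theorem~\cite[Ch.~V]{RY}, its Gaussian limit is independent of $\cW$. Dividing~\eqref{eq:super} by $(\Psi(X_t)-\Psi(R))/(X_t-R)\sim2R^{\beta_1}/s$ gives (c).\qed

\appendix
\section{Deterministic estimates}\label{app}

\subsection{Proof of Lemma~\ref{le:body}}
Inequality~\eqref{eq:trace} is the divergence theorem for $|\psi|(y-y_*)$, where $y_*$ is the centre of an inscribed ball. The case $\psi=1$ is the upper bound in (a). The lower bound follows by integrating the perimeters of the inner parallel bodies.

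By John's theorem, $K$ contains an ellipsoid and lies in its concentric dilate by $d$. The shortest semi-axis is at most $r$, which gives the slab. Integrating along chords perpendicular to the slab gives~\eqref{eq:fried}. The Gagliardo--Nirenberg inequality holds with a uniform constant on convex bodies between $B_1$ and $B_d$, as they are uniformly bi-Lipschitz to a ball. Since $K$ is the image of such a body under an affine map whose linear part has norm at most $l$, \eqref{eq:sob} follows.

For (c), let $y'$ have law $\mu$ and put $y_u=(1-u)y+uy'$. For fixed $y\in K$, the law of $y_u$ has $\mu$-density $u^{-d}\one_{(1-u)y+uK}$. If $y$ is independent of $y'$ with law $\mu$, the density is at most $\min\{u^{-d},(1-u)^{-d}\}\le2^d$. Both gradient bounds now follow from Jensen's inequality.

If $y$ has law $\nu$, the density at a point $z$ is $u^{-d}\nu(K')$, where $K'=(z-uK)/(1-u)$. By monotonicity of perimeter, $|\partial K\cap K'|\le|\partial K'|$, so $\nu(K')\le(u/(1-u))^{d-1}$. Hence the density is at most $2^d/u$. For either law of $y$,
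\[
\E|\psi(y)-\psi^\delta(y)|\le l\int_0^\delta\E|\nabla\psi(y_u)|\ud u\le l\,\|\nabla\psi\|\int_0^\delta(2^d/u)^{1/2}\ud u ,
\]
which completes the proof.\qed

\subsection{Proof of Lemma~\ref{le:div}}
We have already noted that $n_0\ge0$. Since $0\in\cD$, also $n_0x+n'\cdot y\le0$, which gives the upper bound. Let $\mathrm{II}\ge0$ be the second fundamental form of $\partial\cD$. Then $\dv_{\partial\cD}e_0^\top=n_0\operatorname{tr}\mathrm{II}$ and $\grad n_0=-\mathrm{II}\,e_0^\top$. Therefore
\[
\dv_{\partial\cD}\gamma=\frac{sn_0\operatorname{tr}\mathrm{II}}{1+sn_0}+\frac{s^2\,\mathrm{II}(e_0^\top,e_0^\top)+\grad s\cdot e_0}{(1+sn_0)^2},
\]
and this is at least $-C/x$ by (V).\qed

\subsection{Proof of Lemma~\ref{le:sections}}
The divergence theorem for the field $y$ gives $l|\partial K\cap\partial B_l|\le d|K|\le d\inr(K)|\partial K|$. The volume estimate follows from $K\subseteq D_{kx}\cap B_l\subseteq kK$.

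Follow the integral curves of $e_0^\top$, parametrised by $x$. They move $\partial D_x$ along its outward normal at speed $n_0/|n'|\in[0,|y|/x]$. As the sections are convex, this motion increases both $|y|$ and the area element. Let $\Pi:\partial D_{kx}\to\partial D_x$ be the backward flow. Then
\[
|y|\le k|\Pi y|,\qquad|y-\Pi y|\le(k-1)|y|,\qquad|s(kx,y)-s(x,\Pi y)|\le C(k-1),
\]
the last by (V). Let $\sigma'$ be the image under $\Pi$ of $\sigma_{kx}$ restricted to $B_{kl}$. Then $\sigma'$ dominates the restriction of $\sigma_x$ to $B_l$, and its mass is at most $|\partial(kK)|=k^{d-1}|\partial K|$. So these two measures differ by at most $C(k-1)|\partial K|+|\partial K\cap\partial B_l|$ in total variation. By the last display,
\[
\Bigl|\int sf\ud\sigma_{kx}-\int s(x,\cdot)f\ud\sigma'\Bigr|\le C(k-1)|\partial K| ,
\]
and the lemma follows.\qed

\subsection{Convexity of the elliptic examples}\label{app:ex}
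The set with semi-axes $x^{\beta_1},x^{\beta_2}$ is convex if its sectional support function $k(x)=(v_1^2x^{2\beta_1}+v_2^2x^{2\beta_2})^{1/2}$ is concave in $x$ for each unit vector $v$. With $m=xk'/k\in[\beta_1,\beta_2]$, differentiation gives
\[
x^2k''/k=2(m-\beta_1)(\beta_2-m)-m(1-m).
\]
If $2\beta_2\le1+\beta_1$, then $2(\beta_2-m)\le1-m$. If $\beta_1\ge1/2$, then $2(m-\beta_1)\le m$. In both cases $k''\le0$. Cutting the set at $x=1$, rounding the resulting edge and translating produces a domain satisfying (D).

\end{document}
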